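\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\opn}{\operatorname}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ten}{\otimes}
\newcommand{\dhom}{\operatorname{Hom}^{\centerdot}}
\newcommand{\Kb}{\cat{K}^{\mathrm{b}}(\cat{proj}A)}
\newcommand{\Db}{\cat{D}^{\mathrm{b}}(\cat{mod}A)}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Gbar}{\overline{\Gamma}}

\title[Length and Rank of Partial Tilting Complexes]
{Length and Rank of Partial Tilting Complexes}
\author{Claude}
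\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E35, 16G10, 18G80}

\begin{document}

\begin{abstract}
We determine the lengths for which tilting complexes over a finite dimensional
algebra $A$ can be recognized by counting summands.
First, we prove that the indecomposable summands of a presilting complex $P$ of
length at most 3 are linearly independent in the Grothendieck group, so that $P$
has at most as many indecomposable types as $A$.
Second, we prove that $P$ is silting when the two numbers agree.
Thus Miyachi's criterion for partial tilting complexes of length 2 over symmetric
algebras holds in length 3 and for every $A$, and Bongartz's criterion for tilting
modules holds in projective dimension 2.
Finally, we prove that these bounds are optimal. For every field and every $m\geq1$,
there is a symmetric algebra with four simple modules having a partial tilting
complex of length 4 which has $m$ indecomposable types and is not a tilting complex.
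\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction} \label{s0}

Let $A$ be a finite dimensional algebra over a field, and let $n(X)$ be the number
of isomorphism classes of indecomposable summands of a module or a complex $X$.
Bongartz proved that a self-orthogonal module $M$ of projective dimension at most 1
is a summand of a tilting module, and deduced that $M$ is tilting exactly when
$n(M)=n(A)$ (\cite{Bo}).
For the tilting complexes of Rickard (\cite{Rd1}), Miyachi obtained both results
for partial tilting complexes of length 2 over symmetric algebras
(\cite{Mi}, Corollaries 4.8, 4.9).
They are now known for presilting complexes of length 2 over any $A$
(\cite{Ai}, \cite{AIR}).
Beyond this range complements need not exist (\cite{RS}), and Liu and Zhou found a
presilting complex of length 3 which has none (\cite{LZ}).
The numerical criterion is a more delicate matter.
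It holds in all lengths for gentle algebras (\cite{APS}).
Kalck observed that Krah's phantom category yields a presilting complex $P$ with
$n(P)=n(A)$ which is not silting (\cite{Kr}, \cite{Ka}), and Chang and Tang turned
this complex into a module of finite projective dimension (\cite{CT}).
These examples do not show at which length the criterion breaks down, nor whether
$n(P)$ can exceed $n(A)$.
(The counterexample to Tachikawa's second conjecture in \cite{OA} gives a
self-orthogonal module with more than $n(A)$ indecomposable types, but its
projective dimension is infinite.)
In this paper we answer both questions.
The inequality $n(P)\leq n(A)$ and the numerical criterion hold in length 3,
and both fail in length 4, even for symmetric algebras.

In Section \ref{s2}, we consider a presilting complex $P$ of length at most 3.
Using a torsion pair, we construct bounded complexes which are dual to the
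indecomposable summands of $P$ with respect to the Euler form.
It follows that the classes of these summands are linearly independent,
and that $n(P)\leq n(A)$ (Proposition \ref{dual}, Theorem \ref{indep}).
In Section \ref{s3}, we study deformations of three-term complexes, and show that
$P$ has a complement as soon as the rational span of the classes of its summands
contains the class of a projective generator (Theorem \ref{completion}).
This gives our main result: $P$ is silting if and only if $n(P)=n(A)$
(Theorem \ref{main}).
As applications, we extend Miyachi's criterion to length 3, and Bongartz's
criterion to projective dimension 2 (Corollaries \ref{symm3}, \ref{mod2}).
In Section \ref{s4}, for any $m$ we construct a symmetric algebra with four simple
modules and a partial tilting complex of length 4 having $m$ indecomposable types,
all with the same class in the Grothendieck group (Theorem \ref{four}).
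The construction is elementary, works over every field, and does not use phantom
categories.
It also yields self-orthogonal modules of projective dimension at most 3 with
arbitrarily many indecomposable types over algebras with sixteen simple modules
(Corollary \ref{mod3}).

\section{Basic Tools on Presilting Complexes} \label{s1}

In this section, we fix notation and collect the facts which are needed later.
Throughout this paper, $k$ is a field, $\ten$ means $\ten_k$, $D=\Hom_k(-,k)$,
and $A$ is a finite dimensional $k$-algebra.
We denote by $\cat{mod}A$ (resp., $\cat{proj}A$) the category of finitely generated
(resp., finitely generated projective) right $A$-modules.
We regard $\Kb$ and $\Db$ as full subcategories of the derived category $\cat{D}(A)$
of all right $A$-modules, and $\Hom$ without subscript means $\Hom_{\cat{D}(A)}$.
For a complex $X$, we write $X^i$ for its term of degree $i$, and $X^{\oplus r}$
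for the direct sum of $r$ copies of $X$.
The smallest subcategory containing $X$ which is closed under finite sums and summands
(resp., which is thick, which is localizing) is denoted by $\cat{add}X$
(resp., $\cat{thick}X$, $\cat{Loc}X$).
The Grothendieck group $K_0(A)$ of $\Kb$ is free on the classes of the indecomposable
projective modules, and the class of $X$ is denoted by $[X]$.

\begin{defn} \label{presilt}
A complex $P\in\Kb$ is called a presilting (resp., partial tilting) complex if
$\Hom(P,P[i])=0$ for all $i>0$ (resp., $i\neq0$).
It is called a silting (resp., tilting) complex if moreover $\cat{thick}P=\Kb$.

We say that $P$ has length at most $l$ if it is isomorphic in $\Kb$ to a complex
concentrated in $l$ consecutive degrees.
By a three-term complex we mean a complex of finitely generated projective modules
concentrated in degrees $-2,-1,0$.
\end{defn}

Every bounded complex of finitely generated projective modules is the direct sum of
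a contractible complex and a minimal complex, and the latter depends only on the
homotopy type. A contractible one is determined by its terms. Hence two such complexes
which are homotopy equivalent and have isomorphic terms are isomorphic as complexes.

If $A$ is symmetric, then $\Hom(P,P[i])\cong D\Hom(P,P[-i])$ (\cite{Mi}, Lemma 4.1),
so that presilting complexes and partial tilting complexes are the same.
In this case a minimal complex has nonzero cohomology at both ends,
and our length agrees with that of \cite{Mi}, Definition 4.2.

\begin{prop}[\cite{AI}, Theorem 2.27] \label{basis}
If $T$ is a silting complex, then the classes of the pairwise non-isomorphic
indecomposable summands of $T$ form a basis of $K_0(A)$. In particular, $n(T)=n(A)$.
\end{prop}

\begin{prop}[\cite{Zw}, Theorem 1] \label{zwara}
Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field,
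and $M$, $N$ points of the variety of $d$-dimensional $\Lambda$-modules.
If $N$ lies in the closure of the $\opn{GL}_d$-orbit of $M$, then there is an exact
sequence $0\to Z\to Z\oplus M\to N\to0$ in $\cat{mod}\Lambda$.
\end{prop}

The next construction is a variant of \cite{Mi}, Definitions 2.12 and 4.3.

\begin{defn} \label{kill}
Let $P$ be a presilting complex, $X\in\Kb$, and $s\in\mathbb{Z}$.
Put $X_{s+1}=X$. For $i=s,s-1,\ldots$, choose $P_i\in\cat{add}P$ and a chain map
$P_i\to X_{i+1}[i]$ such that $\Hom(P,P_i)\to\Hom(P,X_{i+1}[i])$ is surjective, and
define $X_i$ as the mapping cone in the triangle
\[
P_i[-i]\to X_{i+1}\to X_i\to P_i[1-i].
\]
We denote by $\varDelta_s(X)$ the union of the complexes
$X\subset X_s\subset X_{s-1}\subset\cdots$.
\end{defn}

\begin{lem} \label{kill1}
In the situation of Definition \ref{kill}, the following hold.
\begin{enumerate}
\item $\varDelta_s(X)$ is a bounded above complex of finitely generated projective
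modules, and the cone of $X\to\varDelta_s(X)$ belongs to $\cat{Loc}P$.
\item $\Hom(P,\varDelta_s(X)[j])$ is isomorphic to $\Hom(P,X[j])$ for $j>s$,
and is zero for $j\leq s$.
\end{enumerate}
\end{lem}

\begin{proof}
1. In each degree the sequence $X_i$ is eventually constant, and the cone is the
homotopy colimit of the complexes $X_i/X\in\cat{thick}P$.

2. Since $P$ is presilting, the map $\Hom(P,X_{i+1}[j])\to\Hom(P,X_i[j])$ is bijective
for $j>i$, and $\Hom(P,X_i[i])=0$. It remains to pass to the colimit.
\end{proof}

For a presilting complex $P$ we fix $s$ such that $\Hom(P,A[j])=0$ for all $j>s$,
and put $\varDelta=\varDelta_s(A)$. Then $\Hom(P,\varDelta[j])=0$ for all $j$.

\begin{lem} \label{test}
Let $P$ be a presilting complex, and $Z$ a three-term complex such that
\begin{enumerate}
\item[(a)] $\Hom(P,Z[i])=0=\Hom(Z,P[i])$ for all $i>0$,
\item[(b)] $\Hom(Z,\varDelta[j])=0$ for $j=0,1,2$.
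\end{enumerate}
Then $Z\in\cat{add}P$.
\end{lem}

\begin{proof}
Let $\mcal{D}$ be the Verdier quotient $\cat{D}(A)/\cat{Loc}P$.
If $\Hom(P,Y[j])=0$ for all $j$, then $\Hom(\cat{Loc}P,Y)=0$, and hence
$\Hom(-,Y)\cong\Hom_{\mcal{D}}(-,Y)$.
As $A\cong\varDelta$ in $\mcal{D}$, (b) gives $\Hom_{\mcal{D}}(Z,A[j])=0$ for $j=0,1,2$.
The complex $Z$ is an iterated extension of $Z^0$, $Z^{-1}[1]$ and $Z^{-2}[2]$,
so $\Hom_{\mcal{D}}(Z,Z)=0$.

Apply Definition \ref{kill} to $Z$ with $s=0$. By (a) and Lemma \ref{kill1},
\[
\Hom(Z,\varDelta_0(Z))\cong\Hom_{\mcal{D}}(Z,\varDelta_0(Z))
\cong\Hom_{\mcal{D}}(Z,Z)=0 .
\]
Therefore the morphism $Z\to Z_i$ is zero for some $i\leq0$.
For $i<0$ the map $\Hom(Z,Z_{i+1})\to\Hom(Z,Z_i)$ is injective,
because $\Hom(Z,P_i[-i])=0$.
Thus $Z\to Z_0$ is zero, and $P_0\to Z$ is a split epimorphism.
\end{proof}

\section{Grothendieck Groups and Complexes of Length 3} \label{s2}

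In this section, we bound the number of summands of a presilting complex of length
at most 3. The method is to truncate with respect to a $t$-structure obtained from
a torsion pair, as in \cite{HRS}.

\begin{lem} \label{torsion}
Let $P$ be a three-term presilting complex. Then
\[
\mcal{T}=\{M\in\cat{mod}A \mid \Hom(P,M[2])=0\}
\]
is closed under quotients and extensions, and contains $\HH^0(P)$.
\end{lem}

\begin{proof}
If a complex $X$ has cohomology only in degrees $\leq-3$, then $\Hom(P,X)=0$.
Hence the functor $\Hom(P,-[2])$ is right exact on $\cat{mod}A$, and the map
$\Hom(P,P[2])\to\Hom(P,\HH^0(P)[2])$ is surjective. Both assertions follow.
\end{proof}

\begin{prop} \label{dual}
Let $P=P_1\oplus\cdots\oplus P_m$ be a three-term presilting complex, where
the $P_x$ are indecomposable and pairwise non-isomorphic.
Let $B=\End_{\cat{D}(A)}(P)$, and let $S_x$ be the simple top of the
projective $B$-module $\Hom(P,P_x)$.
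Then for each $x$ there is $Y_x\in\Db$ such that
\[
\Hom(P,Y_x)\cong S_x, \qquad \Hom(P,Y_x[j])=0 \quad (j\neq0).
\]
\end{prop}

\begin{proof}
Choose $f:P'\to P_x$ in $\cat{add}P$ such that the image of $\Hom(P,f)$ is the radical
of $\Hom(P,P_x)$, and let $X$ be the cone of $f$.
Then $\Hom(P,X)\cong S_x$, and $\Hom(P,X[j])=0$ for $j>0$.
By Lemma \ref{kill1}, the complex $Z=\varDelta_{-1}(X)$ satisfies the required
formulas. We have to replace it by a bounded complex.

Let $T$ be the largest submodule of $\HH^{-2}(Z)$ which belongs to $\mcal{T}$,
and $F=\HH^{-2}(Z)/T$. By Lemma \ref{torsion}, $\Hom_A(\HH^0(P),F)=0$.
Let $Z'$ be the subcomplex of $Z$ which agrees with $Z$ in degrees $<-2$, is zero in
degrees $>-2$, and consists in degree $-2$ of the cocycles whose classes lie in $T$.
Then $Y_x=Z/Z'$ is a bounded complex of finitely generated modules.

There is a triangle $Z''\to Z'\to T[2]\to Z''[1]$ in which $Z''$ has cohomology only in
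degrees $\leq-3$. Since $T\in\mcal{T}$, we get $\Hom(P,Z'[j])=0$ for all $j\geq0$.
Consequently the map
\[
\Hom(P,Z[j])\to\Hom(P,Y_x[j])
\]
is bijective for $j\geq0$ and surjective for $j=-1$.
This proves the formulas for $j\geq-1$.
On the other hand, $Y_x$ is concentrated in degrees $\geq-2$ and $\HH^{-2}(Y_x)=F$.
Hence $\Hom(P,Y_x[j])=0$ for $j<-2$, and
$\Hom(P,Y_x[-2])\cong\Hom_A(\HH^0(P),F)=0$.
\end{proof}

\begin{thm} \label{indep}
Let $P$ be a presilting complex of length at most 3. Then the following hold.
\begin{enumerate}
\item The classes of the pairwise non-isomorphic indecomposable summands of $P$ are
linearly independent in $K_0(A)$.
\item $n(P)\leq n(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
After a shift and the removal of repeated summands, we are in the situation of
Proposition \ref{dual}. Since $Y_x\in\Db$, the formula
\[
\chi_x([X])=\sum_{j}(-1)^j\dim_k\Hom(X,Y_x[j])
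\]
defines a homomorphism $\chi_x:K_0(A)\to\mathbb{Z}$.
We have $\chi_x([P_y])=\delta_{xy}\dim_kS_x$. This proves 1, and 2 follows from 1.
\end{proof}

\section{Deformations and Silting Complexes} \label{s3}

Throughout this section, except in the final results where the hypotheses are restated,
$P$ is a three-term presilting complex.
Objects of $\cat{add}P$ are represented by three-term complexes.
Up to Lemma \ref{regular} we assume that $k$ is algebraically closed.

\begin{defn} \label{variety}
For a three-term complex $Z$, let $\mcal{V}(Z)$ be the affine scheme of pairs
\[
(u,v)\in\Hom_A(Z^{-2},Z^{-1})\times\Hom_A(Z^{-1},Z^0) \quad\text{with}\quad vu=0 .
\]
Its $k$-points are the complexes with the same terms as $Z$.
\end{defn}

The orbits of $\prod_i\opn{Aut}_A(Z^i)$ on $\mcal{V}(Z)$ are the isomorphism classes of
complexes. This group is connected, so it preserves each irreducible component.
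The derivative of the map $(u,v)\mapsto vu$ at $Z$ has cokernel $\Hom(Z,Z[2])$.
Hence, if $\Hom(Z,Z[2])=0$, then $Z$ is a smooth point of $\mcal{V}(Z)$ and lies on
exactly one irreducible component, which we denote by $\mcal{W}(Z)$.

Let $Y$ be a possibly unbounded complex of finitely generated modules.
Then $\Hom(Z',Y[j])$ is the cohomology of a complex of fixed finite dimensional
spaces whose differentials depend polynomially on $Z'\in\mcal{V}(Z)$.
So its dimension is an upper semicontinuous function of $Z'$.
The same holds for $\Hom(P,Z'[j])$.

The following relation is in the spirit of the direct sums of irreducible components
studied in \cite{CS}.

\begin{defn} \label{sim}
Let $\mcal{C}$ be the class of three-term complexes which are isomorphic in
$\cat{D}(A)$ to iterated extensions of objects of $\cat{add}(P\oplus A[1])$.
For $Z,Z'\in\mcal{C}$, we write $Z\approx Z'$ if $Z'$ is isomorphic as a complex to a
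point of $\mcal{W}(Z)$.
We write $Z\sim Z'$ if $Z\oplus K\approx Z'\oplus K'$ for some contractible three-term
complexes $K$, $K'$.
\end{defn}

This makes sense. Indeed, for $i\geq2$ all of $\Hom(P,P[i])$, $\Hom(P,A[1+i])$,
$\Hom(A[1],P[i])$ and $\Hom(A,A[i])$ vanish, and therefore
\begin{equation} \label{hered}
\Hom(Z,Z'[i])=0 \qquad (Z,Z'\in\mcal{C},\ i\geq2).
\end{equation}

\begin{lem} \label{monoid}
For $Z,Z',Z''\in\mcal{C}$, the following hold.
\begin{enumerate}
\item $\approx$ and $\sim$ are equivalence relations on $\mcal{C}$ which are compatible
with direct sums. If $Z\cong Z'$ in $\cat{D}(A)$, then $Z\sim Z'$.
\item If there is a triangle $Z'\to Z\to Z''\to Z'[1]$, then $Z\sim Z'\oplus Z''$.
\item If $[Z]=[Z']$, then $Z\oplus A[1]^{\oplus a}\sim Z'\oplus A[1]^{\oplus a}$
for some $a\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Each complex of $\mcal{C}$ lies on a unique component, so $\approx$ is an equivalence
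relation. The image of $\mcal{W}(Z)\times\{Z''\}$ in $\mcal{V}(Z\oplus Z'')$ is
irreducible, so $Z\approx Z'$ implies $Z\oplus Z''\approx Z'\oplus Z''$.
The corresponding assertions for $\sim$ follow at once.
Homotopy equivalent complexes become isomorphic after adding contractible ones.

2. There is a chain map $\varphi:Z''\to Z'[1]$ such that $Z$ is homotopy equivalent to
the member $t=1$ of the family of complexes with terms $Z'^{\,i}\oplus Z''^{\,i}$ and
differential
\[
\begin{pmatrix} d_{Z'} & t\varphi \\ 0 & d_{Z''}\end{pmatrix} \qquad (t\in k).
\]
This family is a line in $\mcal{V}(Z'\oplus Z'')$ passing through $Z'\oplus Z''$.

3. Let $\overline{Z}$ be the quotient of $Z$ by the subcomplex $Z^0$. We have triangles
\[
Z\to\overline{Z}\to Z^0[1]\to Z[1], \qquad
Z^{-2}[1]\to Z^{-1}[1]\to\overline{Z}\to Z^{-2}[2].
\]
The first one shows that $\overline{Z}\in\mcal{C}$. By 2 we obtain
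$Z\oplus(Z^0\oplus Z^{-2})[1]\sim Z^{-1}[1]$, and likewise for $Z'$.
The equality $[Z]=[Z']$ means that
\[
Z^{-1}\oplus Z'^{\,0}\oplus Z'^{\,-2}\cong Z'^{\,-1}\oplus Z^0\oplus Z^{-2}.
\]
So $Z\oplus X[1]\sim Z'\oplus X[1]$ for the projective module
$X=Z^0\oplus Z^{-2}\oplus Z'^{\,0}\oplus Z'^{\,-2}$.
Finally, $X$ is a summand of some $A^{\oplus a}$.
\end{proof}

We need to cancel the summand $A[1]^{\oplus a}$ in Lemma \ref{monoid}, 3.
The next lemma serves this purpose. The idea of using a division algebra comes from the
regularity lemma for spaces of matrices in \cite{IQS}.

\begin{lem} \label{regular}
Let $Q$ be a three-term complex with $\Hom(Q,Q[2])=0$, $Y$ a complex of finitely
generated modules, and $j\in\mathbb{Z}$. Let $r$ be a positive integer which is
invertible in $k$. Then the minimum $c$ of $\dim_k\Hom(Z,Y[j])$ over
$Z\in\mcal{W}(Q^{\oplus r})$ is divisible by $r$.
\end{lem}

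\begin{proof}
Let $L$ be an extension field of $k$, and $\Sigma$ a finite dimensional $L$-algebra.
Let $\mcal{V}_\Sigma$ be the $L$-scheme of pairs
\[
(u,v)\in(\Hom_A(Q^{-2},Q^{-1})\ten\Sigma)\times(\Hom_A(Q^{-1},Q^0)\ten\Sigma)
\]
with $vu=0$ in $\Hom_A(Q^{-2},Q^0)\ten\Sigma$.
The differential of $Q$, tensored with $1\in\Sigma$, is an $L$-point $q$.
The derivative of the equation at $q$ is the one for $Q$ tensored with $\Sigma$,
so it is surjective.
Hence the local ring $\mcal{O}$ of $\mcal{V}_\Sigma$ at $q$ is regular, with residue field
$L$. Let $F$ be its field of fractions, $\Sigma_F=\Sigma\ten_LF$, and $d=(u,v)$ the
tautological $F$-point.
Give the graded space $\dhom_A(Q,Y)\ten\Sigma_F$ the differential
\[
f\mapsto d_Yf-(-1)^{\deg f}fd .
\]
The coefficients of $d$ multiply $\Sigma_F$ from the right, so this is a complex of
finitely generated left $\Sigma_F$-modules. Let $g(\Sigma)$ be the $F$-dimension of its
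$j$-th cohomology.

If $L'$ is an extension field of $L$, then the local ring attached to $\Sigma\ten_LL'$
is flat and local over $\mcal{O}$, and so contains $\mcal{O}$.
The complex changes only by an extension of the field $F$. Thus
$g(\Sigma\ten_LL')=g(\Sigma)$.
If $\Sigma=\opn{M}_r(k)$, then $\mcal{V}_\Sigma=\mcal{V}(Q^{\oplus r})$, the field $F$ is
the function field of $\mcal{W}(Q^{\oplus r})$, and the complex is
$\dhom(Z,Y^{\oplus r})$ for the generic point $Z$ of this component.
Thus $g(\opn{M}_r(k))=rc$.

Now let $\zeta\in k$ be a primitive $r$-th root of unity.
The ring $k\langle x,y\rangle/(xy-\zeta yx)$ is a domain, free of rank $r^2$ over its
center $k[x^r,y^r]$. Localizing, we get a central division algebra $\Sigma$ of dimension
$r^2$ over $L=k(x^r,y^r)$. It is split by the algebraic closure of $L$, so $g(\Sigma)=rc$.
Filter $\Sigma\ten_L\mcal{O}$ by the powers of the maximal ideal of $\mcal{O}$.
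The filtration is separated, and the associated graded ring is a polynomial ring over
$\Sigma$. Hence $\Sigma\ten_L\mcal{O}$ is a domain, and $\Sigma_F$ is a division algebra
of dimension $r^2$ over $F$. Therefore $r^2$ divides $g(\Sigma)=rc$.
\end{proof}

From now on, $k$ is again an arbitrary field.

\begin{lem} \label{constQ}
Assume that $[A]$ lies in the rational span of the classes of the summands of $P$.
Then there are three-term complexes $Q'$, $Q$ and triangles
\[
A[1]^{\oplus N}\to Q'\to P_1\to A[2]^{\oplus N}, \qquad P_2\to Q\to Q'\to P_2[1]
\]
with $N\geq1$ and $P_1,P_2\in\cat{add}P$, such that the following hold.
\begin{enumerate}
\item $\Hom(P,Q[i])=0=\Hom(Q,P[i])$ for $i\geq1$, and $\Hom(Q,Q[i])=0$ for $i\geq2$.
\item $[Q]=[P']$ for some $P'\in\cat{add}P$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $N$ such that $N[A]$ is an integral combination of classes of summands of $P$.
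Let $P_1\to A[2]^{\oplus N}$ be a right $\cat{add}P$-approximation, and then let
$Q'\to P_2[1]$ be a left $\cat{add}P[1]$-approximation.
This defines the two triangles, and $Q'$, $Q$ are extensions of three-term complexes.
The first choice gives $\Hom(P,Q'[1])=0$, and hence $\Hom(P,Q[1])=0$.
The second gives $\Hom(Q,P[1])=0$.
The vanishing for $i\geq2$ is \eqref{hered}, whose proof is valid over any field.
The class $[Q]=[P_1]+[P_2]-N[A]$ is an integral combination of classes of summands of $P$.
Adding a suitable object of $\cat{add}P$ to both $P_2$ and $Q$, we make its coefficients
nonnegative.
\end{proof}

\begin{prop} \label{degen}
In the situation of Lemma \ref{constQ}, there is a triangle
\[
Z\to Z\oplus M\to Q^{\oplus r}\to Z[1]
\]
in $\Db$ with $M\in\cat{add}P$ and $r\geq1$.
\end{prop}

\begin{proof}
First, suppose that $k$ is algebraically closed.
By Lemma \ref{monoid}, we have $Q\sim A[1]^{\oplus N}\oplus P_1\oplus P_2$, and
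$Q\oplus A[1]^{\oplus a}\sim P'\oplus A[1]^{\oplus a}$ for some $a\geq1$.
Adding $A[1]^{\oplus a(N-1)}\oplus(P_1\oplus P_2)^{\oplus a}$ to both sides of the last
relation, we get $Q^{\oplus(a+1)}\sim P'\oplus Q^{\oplus a}$. By induction,
\begin{equation} \label{absorb}
Q^{\oplus r}\sim P'^{\,\oplus(r-a)}\oplus Q^{\oplus a} \qquad (r\geq a).
\end{equation}
For a three-term complex $X$, put $h_j(X)=\dim_k\Hom(X,\varDelta[j])$, where $\varDelta$
is as in Lemma \ref{test}. These functions are additive, and vanish on $\cat{add}P$ and
on contractible complexes.
Fix $r\geq a$ which is invertible in $k$ and satisfies $r>a\,h_j(Q)$ for $j=0,1,2$.
By \eqref{absorb}, there are contractible $K$, $K'$ with
$Q^{\oplus r}\oplus K\approx P'^{\,\oplus(r-a)}\oplus Q^{\oplus a}\oplus K'$.
Put $\widetilde{Q}=Q\oplus K$. Then
\[
\widetilde{Q}^{\oplus r}\approx
P'^{\,\oplus(r-a)}\oplus Q^{\oplus a}\oplus K'\oplus K^{\oplus(r-1)} .
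\]
So for $j=0,1,2$ the minimum of $h_j$ on $\mcal{W}=\mcal{W}(\widetilde{Q}^{\oplus r})$ is
at most $a\,h_j(Q)<r$. By Lemma \ref{regular}, this minimum is zero.

Condition (a) of Lemma \ref{test} is automatic for $i>2$. For $i=1,2$ it is an open
condition, and it holds at $\widetilde{Q}^{\oplus r}$.
Hence both conditions of Lemma \ref{test} hold on a dense open subset $\Omega$ of
$\mcal{W}$, and every $X\in\Omega$ belongs to $\cat{add}P$.
Since $[X]=r[Q]=r[P']$, Theorem \ref{indep} shows that $X$ is homotopy equivalent to
$P'^{\,\oplus r}$.
All points of $\Omega$ have the same terms, so they are isomorphic to one complex
$\widetilde{M}$, and $\widetilde{Q}^{\oplus r}$ lies in the closure of the orbit of
$\widetilde{M}$.

Complexes of $A$-modules in degrees $-2,-1,0$ are the modules over a finite dimensional
algebra $\Lambda$, namely the tensor product of $A$ with the radical square zero algebra
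of the quiver $\bullet\to\bullet\to\bullet$.
The natural morphism from $\mcal{V}(\widetilde{Q}^{\oplus r})$ to the variety of
$\Lambda$-modules sends each orbit into an orbit.
By Proposition \ref{zwara}, we get an exact sequence of bounded complexes of finitely
generated modules
\begin{equation} \label{RZ}
0\to Z\to Z\oplus\widetilde{M}\to\widetilde{Q}^{\oplus r}\to0 ,
\end{equation}
and this gives the required triangle.

Next, let $k$ be arbitrary, with algebraic closure $\bar{k}$.
The triangles and the properties in Lemma \ref{constQ} are preserved by $-\ten\bar{k}$.
So we obtain a sequence \eqref{RZ} over $A\ten\bar{k}$, together with homotopy equivalences
$\widetilde{M}\simeq P'^{\,\oplus r}\ten\bar{k}$ and
$\widetilde{Q}^{\oplus r}\simeq Q^{\oplus r}\ten\bar{k}$.
These data involve finitely many scalars, and hence are defined over an extension $k'$ of
$k$ of finite degree $e$. Restricting them from $A\ten k'$ to $A$, we obtain a triangle
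$Z\to Z\oplus P'^{\,\oplus re}\to Q^{\oplus re}\to Z[1]$.
\end{proof}

Triangles of this form are the description of degenerations in derived categories given
in \cite{JSZ}. We now extract a complement of $P$ from $Z$.

\begin{thm} \label{completion}
Let $P$ be a presilting complex of length at most 3.
Assume that the subspace of $K_0(A)\ten_{\mathbb{Z}}\mathbb{Q}$ spanned by the classes of
the summands of $P$ contains the class of a finitely generated projective generator.
Then $P$ is a summand of a silting complex.
\end{thm}

\begin{proof}
After a shift and a Morita equivalence, we may assume that $P$ is a three-term complex
and that the generator is $A$. Take $Q$ as in Lemma \ref{constQ} and a triangle as in
Proposition \ref{degen}. Let $\mcal{E}$ be the class of iterated extensions of objects of
$\cat{add}(Q\oplus P[1])$ in $\Db$. By Lemma \ref{constQ}, 1, for $E,E'\in\mcal{E}$ and
$i\geq1$ we have
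\begin{equation} \label{Evanish}
\Hom(P,E[i])=0,\qquad \Hom(E,P[i+1])=0,\qquad \Hom(E,E'[i+1])=0 .
\end{equation}

Let $\nu:Z\to Z$ be the composite of $Z\to Z\oplus M$ and the projection to $Z$.
The octahedral axiom gives a triangle
\begin{equation} \label{conenu}
Q^{\oplus r}\to\opn{cone}(\nu)\to M[1]\to Q^{\oplus r}[1].
\end{equation}
By Fitting's lemma in the Krull--Schmidt category $\Db$, we can write $Z=C\oplus C'$ and
$\nu=\nu_0\oplus\nu_1$ with $\nu_0$ nilpotent and $\nu_1$ invertible.
Then $\opn{cone}(\nu_0)\cong\opn{cone}(\nu)\in\mcal{E}$.
By the octahedral axiom again, $\opn{cone}(\nu_0^t)\in\mcal{E}$ for all $t\geq1$.
Taking $t$ with $\nu_0^t=0$, we find that
\[
C\oplus C[1]\in\mcal{E}.
\]
In particular $C\in\Kb$. For $i\geq1$, \eqref{Evanish} yields $\Hom(P,C[i])=0$ and
\[
\Hom(C,(P\oplus C)[i])\cong\Hom(C[1],(P\oplus C)[i+1])=0 .
\]
Thus $P\oplus C$ is presilting.
The category $\cat{thick}(P\oplus C)$ contains $\opn{cone}(\nu_0)$.
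So it contains $Q$ by \eqref{conenu}, and it contains $A$ by the triangles of
Lemma \ref{constQ}. Hence $P\oplus C$ is silting.
\end{proof}

\begin{thm} \label{main}
Let $A$ be a finite dimensional algebra over a field, and $P$ a presilting
(resp., partial tilting) complex of length at most 3. Then $n(P)\leq n(A)$, and the
following are equivalent.
\begin{enumerate}
\item $P$ is a silting (resp., tilting) complex.
\item $n(P)=n(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
The inequality is Theorem \ref{indep}. It suffices to treat the presilting case.

1 $\Rightarrow$ 2. By Proposition \ref{basis}.

2 $\Rightarrow$ 1. By Theorem \ref{indep}, the classes of the summands of $P$ span
$K_0(A)\ten_{\mathbb{Z}}\mathbb{Q}$. By Theorem \ref{completion}, there is a silting
complex $P\oplus C$. Since $n(P\oplus C)=n(A)=n(P)$, we have $C\in\cat{add}P$.
\end{proof}

For symmetric algebras, we obtain the following extension of \cite{Mi}, Corollary 4.9.

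\begin{cor} \label{symm3}
Let $A$ be a symmetric algebra, and $P$ a partial tilting complex of length at most 3.
Then the following hold.
\begin{enumerate}
\item $P$ is a tilting complex if and only if $n(P)=n(A)$.
\item If $P$ satisfies the assumption of Theorem \ref{completion}, then it is a summand
of a tilting complex.
\end{enumerate}
\end{cor}

\begin{proof}
Use Theorems \ref{main} and \ref{completion}, and recall that silting complexes over
$A$ are tilting complexes.
\end{proof}

\begin{cor} \label{mod2}
Let $M\in\cat{mod}A$ have projective dimension at most 2, and assume that
$\opn{Ext}^i_A(M,M)=0$ for $i>0$. Then $n(M)\leq n(A)$, and equality holds if and only if
$M$ is a tilting module in the sense of \cite{My}.
\end{cor}

\begin{proof}
A minimal projective resolution of $M$ is a partial tilting complex of length at most 3.
As is well known, it is a tilting complex exactly when $M$ is a tilting module.
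So Theorem \ref{main} applies.
\end{proof}

\begin{rem} \label{remLZ}
The assumption on classes in Theorem \ref{completion} cannot be omitted.
The three-term complex without complement in \cite{LZ} is indecomposable, and its class
is $(1,-1,1)$ in the basis of indecomposable projective modules.
\end{rem}

\section{Partial Tilting Complexes of Length 4} \label{s4}

In this section, we show that Theorems \ref{indep} and \ref{main} do not extend to
length 4. We fix $m\geq1$, and let $x,y,z$ range over $\{1,\ldots,m\}$.
Up to Proposition \ref{Rpretilt} we assume that $k$ has more than $m^2$ elements.

We construct three algebras $\Gamma$, $\Gbar$ and $R$ in turn.
Each of them, say $S$, has orthogonal idempotents $e_0,\ldots,e_3$ with sum $1$ such that
$e_iSe_j=0$ for $i>j$. So it is graded by $S_p=\bigoplus_ie_iSe_{i+p}$ $(0\leq p\leq3)$.
Each also has elements $\sigma_x\in S_1$ with $\sigma_x^2=0$.
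Left multiplication by $\sigma_x$ defines a complex
\[
P_x^S:\quad e_3S\to e_2S\to e_1S\to e_0S
\]
in degrees $-3,\ldots,0$.
The complex $\dhom_S(P_x^S,P_y^S)$ is the graded space $S$ with the differential
\[
d(f)=\sigma_yf-(-1)^pf\sigma_x \qquad (f\in S_p).
\]
We denote it by $S(x,y)$, and use the same notation for ideals of $S$.
Since it has no terms of negative degree, $\bigoplus_xP_x^S$ is a partial tilting complex
as soon as $\HH^p(S(x,y))=0$ for $p=1,2,3$ and all $x,y$.
The algebra $\Gamma$ achieves this for $p=2$, its quotient $\Gbar$ for $p=2,3$,
and the extension $R$ of $\Gbar$ for $p=1,2,3$.

\begin{defn} \label{Gamma}
Let $E=\bigoplus_{p\geq0}E_p$ be the graded algebra with generators $s_x,t_x$ of degree 1
and relations
\[
s_x^2=t_x^2=s_xt_x+t_xs_x=0 \qquad (1\leq x\leq m).
\]
Let $\Gamma$ be the algebra of upper triangular matrices $(a_{ij})_{0\leq i\leq j\leq3}$
with $a_{ij}\in E_{j-i}$.
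For $a\in E_{j-i}$, we denote by $a^{ij}$ the matrix whose only entry is $a$ in position
$(i,j)$. Put
\[
e_i=1^{ii},\qquad \sigma_x=s_x^{01}+s_x^{12}+s_x^{23},\qquad
\tau_x=t_x^{01}+t_x^{12}+t_x^{23}.
\]
\end{defn}

\begin{lem} \label{cohGamma}
The following hold.
\begin{enumerate}
\item If $x\neq y$, then $\HH^0(\Gamma(x,y))=\HH^1(\Gamma(x,y))=0$.
\item $\HH^0(\Gamma(x,x))$ and $\HH^1(\Gamma(x,x))$ are one-dimensional, spanned by $1$ and
$\tau_x$, respectively.
\item $\HH^2(\Gamma(x,y))=0$ for all $x,y$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $E$ is the free product of the exterior algebras $\Lambda_x$ with bases
$1,s_x,t_x,s_xt_x$. It has a basis consisting of the words $\lambda_1\cdots\lambda_q$
$(q\geq0)$ with $\lambda_i\in\{s_{x_i},t_{x_i},s_{x_i}t_{x_i}\}$ and $x_i\neq x_{i+1}$.
Consider the words which neither begin with a factor from $\Lambda_y$ nor end with a factor
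from $\Lambda_x$. If $x\neq y$, they form a basis of $E$ as a free
$\Lambda_y$-$\Lambda_x$-bimodule. If $x=y$, the nonempty ones form a basis of a free
bimodule which is a complement of $\Lambda_x$ in $E$.
Moreover $\Lambda_x$ is free over $k[s_x]/(s_x^2)$ on either side.
Hence $E$ is a direct sum of four-dimensional subspaces with bases
\[
w,\quad s_yw,\quad ws_x,\quad s_yws_x \qquad (w \text{ homogeneous}),
\]
and, when $x=y$, of the subspace $\Lambda_x$. The complex $\Gamma(x,y)$ decomposes
accordingly.

Let $w$ have degree $g$. Its contribution is the direct sum, over $0\leq i\leq3-g$, of the
subcomplexes spanned by those of
\[
w^{i,i+g},\quad (s_yw)^{i-1,i+g},\quad (ws_x)^{i,i+g+1},\quad (s_yws_x)^{i-1,i+g+1}
\]
whose indices lie between $0$ and $3$.
Up to a shift, such a subcomplex is the tensor product of two complexes.
The first is $k\xrightarrow{\sim}k$ if $i>0$, and is $k$ otherwise.
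The second is $k\xrightarrow{\sim}k$ if $i+g<3$, and is $k$ otherwise.
So it is acyclic unless $i=0$ and $g=3$, in which case it lies in degree 3.

On the contribution of $\Lambda_x$, the differential is given by
\[
d(e_i)=s_x^{i-1,i}-s_x^{i,i+1},\qquad
d(t_x^{i,i+1})=(s_xt_x)^{i-1,i+1}-(s_xt_x)^{i,i+2},
\]
where terms with indices out of range are omitted.
These are surjections $k^4\to k^3$ and $k^3\to k^2$, whose kernels are spanned by $1$ and
$\tau_x$.
\end{proof}

\begin{lem} \label{cohGbar}
There is an ideal $J\subset\Gamma_3$ of $\Gamma$ such that $\Gbar=\Gamma/J$ satisfies
\[
\HH^p(\Gbar(x,y))=\begin{cases}\HH^p(\Gamma(x,y)) & (p=0,1),\\ 0 & (p=2,3)\end{cases}
\]
for all $x,y$.
\end{lem}

\begin{proof}
Let $B_{xy}\subset\Gamma_3$ be the space of coboundaries of degree 3 in $\Gamma(x,y)$.
By Lemma \ref{cohGamma}, $\HH^0$ and $\HH^1$ of this complex have the same dimension, and
$\HH^2=0$. So
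\[
\dim B_{xy}=\dim\Gamma_2-\dim\Gamma_1+\dim\Gamma_0
\]
does not depend on $x,y$.
Since $k$ has more than $m^2$ elements, a $k$-space is not a union of $m^2$ proper
subspaces. Adjoining one vector at a time, we find a common complement $J$ of all the
$B_{xy}$ in $\Gamma_3$. Every subspace of $\Gamma_3=e_0\Gamma e_3$ is an ideal.
The projection $B_{xy}\to\Gamma_3/J$ is bijective. So passing to $\Gbar$ leaves the
cocycles of degree $\leq2$ unchanged, and makes the last differential surjective.
\end{proof}

It remains to remove the classes $\tau_x$. The algebra $\Gamma$ is given by the quiver
with arrows $s_x^{i,i+1}$, $t_x^{i,i+1}$ and the quadratic relations coming from $E$.
We use this presentation to define some modules.

\begin{defn} \label{ext}
For each $z$, let $V_z$ be the left $\Gamma$-module with basis $v_i=e_iv_i$, and
$W_z$ the right $\Gamma$-module with basis $w_i=w_ie_i$, where $i=0,1,2$, such that
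\[\begin{aligned}
s_x^{12}v_2&=\delta_{xz}v_1, & s_x^{01}v_1&=(1-\delta_{xz})v_0,\\
w_0s_x^{01}&=\delta_{xz}w_1, & w_1s_x^{12}&=(1-\delta_{xz})w_2,
\end{aligned}\]
and such that all $t_x^{i,i+1}$ and $s_x^{23}$ act as zero.
The relations hold because $\delta_{xz}(1-\delta_{xz})=0$.
Since $\Gamma_3$ acts as zero, these are $\Gbar$-modules.
Let $N^z$ be the subbimodule of $V_z\ten W_z$ spanned by the elements
$n^z_{ij}=v_i\ten w_j$ with $i\leq j$, and put $N=\bigoplus_zN^z$.

Let $\theta:\Gbar\times\Gbar\to N$ be the bilinear map which vanishes on all pairs of
Peirce components other than $e_0\Gbar e_1\times e_1\Gbar e_2$, and satisfies
\[
\theta(t_x^{01},s_x^{12})=n^x_{02} \qquad (1\leq x\leq m),
\]
its value on all other pairs of arrows being zero.
We define $R=\Gbar\oplus N$, with the multiplication
\[
(\gamma,n)(\gamma',n')=(\gamma\gamma',\ \gamma n'+n\gamma'+\theta(\gamma,\gamma')).
\]
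\end{defn}

The associativity of $R$ amounts to the identity
\[
\gamma\theta(\gamma',\gamma'')-\theta(\gamma\gamma',\gamma'')
+\theta(\gamma,\gamma'\gamma'')-\theta(\gamma,\gamma')\gamma''=0 .
\]
If one of the three arguments is some $e_i$, it is immediate from the definition of
$\theta$. If all three have positive degree, then each term is zero, because $\theta$
vanishes when an argument has degree $\geq2$, and $n^x_{02}$ is annihilated on both sides
by elements of positive degree.
Thus $R$ is an algebra with a square zero ideal $N$ and $R/N=\Gbar$. In particular
$n(R)=4$. We regard $e_i$, $\sigma_x$, $\tau_x$ as elements of $R$. Then
\begin{equation} \label{conn}
\sigma_x^2=0,\qquad \sigma_x\tau_x+\tau_x\sigma_x=n^x_{02}\qquad\text{in } R.
\end{equation}

\begin{lem} \label{cohN}
For $p\geq1$ we have $\HH^p(N^z(x,y))=0$, unless $p=2$ and $x=y=z$.
In that case the cohomology is one-dimensional and is spanned by $n^z_{02}$.
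\end{lem}

\begin{proof}
Put $\alpha=\delta_{xz}$ and $\beta=\delta_{yz}$, and omit the superscript $z$.
The complex has the form $k^3\to k^2\to k$ in degrees $0,1,2$, with
\begin{gather*}
d(n_{00})=-\alpha n_{01},\qquad
d(n_{11})=(1-\beta)n_{01}-(1-\alpha)n_{12},\qquad
d(n_{22})=\beta n_{12},\\
d(n_{01})=(1-\alpha)n_{02},\qquad d(n_{12})=(1-\beta)n_{02}.
\end{gather*}
If $\alpha=\beta=1$, then the first map is surjective and the second is zero.
Otherwise the second map is surjective, and its one-dimensional kernel is spanned by
$d(n_{11})\neq0$.
\end{proof}

\begin{prop} \label{Rpretilt}
The complex $\bigoplus_xP_x^R$ is a partial tilting complex for $R$.
\end{prop}

\begin{proof}
Consider the exact sequence of complexes
\[
0\to N(x,y)\to R(x,y)\to\Gbar(x,y)\to0 .
\]
If $x\neq y$, the outer terms have no cohomology in positive degrees, by Lemmas
\ref{cohGamma}, \ref{cohGbar} and \ref{cohN}.
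If $x=y$, their only cohomology in positive degrees is $\HH^1(\Gbar(x,x))=k\tau_x$ and
$\HH^2(N(x,x))=kn^x_{02}$.
By \eqref{conn}, the connecting homomorphism sends $\tau_x$ to $n^x_{02}$.
Hence $\HH^p(R(x,y))=0$ for all $p\neq0$.
\end{proof}

We pass to a symmetric algebra by taking the trivial extension, as Rickard did for
tilting complexes in \cite{Rd2}.

\begin{thm} \label{four}
Let $k$ be any field, and $m\geq1$. Then there are a symmetric $k$-algebra $A$ and a
partial tilting complex $P$ of length 4 for $A$ such that the following hold.
\begin{enumerate}
\item $n(A)=4$ and $n(P)=m$.
\item All indecomposable summands of $P$ have the same class in $K_0(A)$.
\item $P$ is not a tilting complex. If $m\geq2$, it is not a summand of any silting
complex.
\end{enumerate}
\end{thm}

\begin{proof}
A symmetric algebra over a finite extension $k'$ of $k$ is symmetric over $k$: compose its
symmetrizing form with a nonzero $k$-linear map $k'\to k$.
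So we may assume that $k$ has more than $m^2$ elements.
Let $A=R\ltimes DR$, which is symmetric with $n(A)=4$. Put $P_x=P_x^R\ten_RA$ and
$P=\bigoplus_xP_x$. We have isomorphisms
\[\begin{aligned}
\Hom_{\cat{D}(A)}(P_x,P_y[i])
&\cong\Hom_{\cat{D}(R)}(P_x^R,(P_y^R\oplus P_y^R\ten_RDR)[i])\\
&\cong\HH^i(R(x,y))\oplus D\HH^{-i}(R(y,x)).
\end{aligned}\]
By Proposition \ref{Rpretilt}, $P$ is a partial tilting complex.
It is a minimal complex with four nonzero terms, so its length is 4.

1. The surjection $A\to\Gbar$ has a nilpotent kernel $I$, and
$P_x\ten_A\Gbar=P_x^{\Gbar}$.
By Lemmas \ref{cohGamma} and \ref{cohGbar}, there is no nonzero chain map
$P_x^{\Gbar}\to P_y^{\Gbar}$ for $x\neq y$, and the chain endomorphisms of $P_x^{\Gbar}$
are the scalars. Hence the minimal complexes $P_x$ are pairwise non-isomorphic.
Moreover every chain endomorphism of $P_x$ is the sum of a scalar and a map with components
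in $I$. So $P_x$ has a local endomorphism ring.

2. We have $[P_x]=\sum_i(-1)^i[e_iA]$ for every $x$.

3. By 1, 2 and Proposition \ref{basis}.
\end{proof}

Taking $m=4$, we see that Corollary \ref{symm3}, 1 fails in length 4.
Taking $m$ large, we see that in length 4 the number $n(P)$ is not bounded by any function
of $n(A)$.
The bound in Corollary \ref{mod2} is optimal as well. To see this, we regard complexes as
modules, following Chang and Tang.

\begin{cor} \label{mod3}
Let $k$ be any field, and $m\geq1$. Then there are a finite dimensional $k$-algebra
$\Lambda$ with $n(\Lambda)=16$ and a module $M\in\cat{mod}\Lambda$ of projective dimension
at most 3 such that $\opn{Ext}^i_\Lambda(M,M)=0$ for $i>0$, $n(M)=m$, and $M$ is not a
tilting module.
\end{cor}

\begin{proof}
As before, we may enlarge $k$. Let $\Lambda$ be the tensor product of $R$ with the radical
square zero algebra of the quiver $\bullet\to\bullet\to\bullet\to\bullet$.
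Then $n(\Lambda)=16$, and $\Lambda$-modules are complexes of $R$-modules in degrees
$-3,\ldots,0$. By \cite{CT}, Corollary 2.3 and Proposition 2.4, such a complex $X$ with
projective terms has projective dimension at most 3 over $\Lambda$, and
\[
\opn{Ext}^i_\Lambda(X,Y)\cong\Hom_{\cat{K}^{\mathrm{b}}(\cat{mod}R)}(X,Y[i])
\]
for all $i\geq1$ and $Y\in\cat{mod}\Lambda$.
So $M=\bigoplus_xP_x^R$ is self-orthogonal by Proposition \ref{Rpretilt}.
Reduction modulo $N$ shows that $n(M)=m$, as in the proof of Theorem \ref{four}.
All the $P_x^R$ have the same dimension vector. If $M$ were a tilting module, then the
dimension vector of every projective $\Lambda$-module would be a multiple of this one.
But $P_x^R$ is nonzero in four degrees, whereas an indecomposable projective
$\Lambda$-module is nonzero in at most two.
\end{proof}

\begin{rem} \label{remopen}
Theorems \ref{main} and \ref{four} determine the admissible lengths completely.
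We do not claim that the number of simple modules in Theorem \ref{four} is minimal.
We have not decided whether such examples exist with $n(A)=2$ or $3$.
\end{rem}

\end{document}
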